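\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Deterministic Diameter Approximation Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diameter of a sparse graph is believed to require essentially quadratic
time to compute, but it can be approximated much faster. For undirected graphs,
Cairo, Grossi and Rizzi [SODA'16] gave a randomized almost
$(2-1/2^{k-1})$-approximation in $\tilde O(mn^{1/k})$ time. Kirkpatrick,
Roditty, Qi and Vassilevska Williams [ICALP'26] recently matched this
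deterministically, using the derandomized construction of Thorup--Zwick
distance oracles.

We give a short proof of their theorem that assumes only Dijkstra's algorithm
and textbook data structures. It consists of one invariant of a graph search,
the greedy covering bound, and one inequality between the covering radii of
consecutive vertex sets. The deterministic tradeoffs for the radius and for all
eccentricities follow from the same inequality.
\end{abstract}

\section{Introduction}

The \emph{diameter} $D$ of a graph is the maximum distance between two of its
vertices. In a graph with $n$ vertices and $m$ edges, a search from every vertex
finds $D$ in $\tilde O(mn)$ time.\footnote{$\tilde O$ hides factors
polylogarithmic in $n$.} Roditty and Vassilevska Williams~\cite{RV} proved that a
polynomial improvement for sparse graphs would refute the Strong Exponential
Time Hypothesis. Approximation algorithms therefore search from a few well-chosen
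vertices and report the largest distance they see.

Aingworth, Chekuri, Indyk and Motwani~\cite{ACIM} obtained an almost
$3/2$-approximation in this way, in deterministic $\tilde O(m\sqrt n+n^2)$ time.
(The word ``almost'' allows an additive error proportional to the largest edge
weight.) Random sampling removes the $n^2$ term~\cite{RV}. For undirected graphs,
Cairo, Grossi and Rizzi~\cite{CGR} used several levels of samples to get an almost
$(2-1/2^{k-1})$-approximation in expected $\tilde O(mn^{1/k})$ time.

Kirkpatrick, Roditty, Qi and Vassilevska Williams~\cite{KRQV} derandomized this
whole tradeoff, and theirs is the only earlier proof of the deterministic result
that we know of. It builds a Thorup--Zwick hierarchy~\cite{TZ} using a theorem of
Roditty, Thorup and Zwick~\cite{RTZ} on finding nearest sources. It then descends
the hierarchy by an induction that carries two tuned sequences of parameters.

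\begin{center}
\emph{Question: How much of this is needed to prove the deterministic tradeoff?}
\end{center}

\subsection{Our results}

We reprove the main theorem of~\cite{KRQV} from first principles.

\begin{theorem}[Theorem 1.1 of \cite{KRQV}]\label{thm:main}
Let $k\ge2$ be an integer and let $G$ be an undirected graph with edge weights in
$[0,M]$ and diameter $D$. A deterministic $\tilde O(mn^{1/k})$ time algorithm
finds a value $\tilde D$ with
\[
\frac{2^{k-1}}{2^k-1}\,D-\frac{2^{k-1}-1}{2^k-1}\,M\;\le\;\tilde D\;\le\;D .
\]
\end{theorem}

As in~\cite{CGR,KRQV}, the algorithm uses vertex sets $V=A_0,A_1,\dots$ of rapidly
decreasing size. The proof is simpler in three places.

\begin{enumerate}
\item \emph{The nearest-sources theorem is not needed.} That theorem computes the
$q$ nearest members of $A_i$ for every vertex through $q$ shortest path
computations on auxiliary graphs. We run one search on $G$ itself, in which each
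vertex has room for $q$ sources. We only need to know that by time $d(a,u)$,
vertex $u$ either holds source $a$ or has no room left. This is a short induction
along a path, and it needs neither a tie-breaking rule nor positive weights.

\item \emph{There are no bunches.} In~\cite{KRQV}, each level also searches from
$A_{i+1}$, finds the farthest vertex, and computes its Thorup--Zwick bunch. We
take the last vertex to run out of room, together with the sources it holds.

\item \emph{There are no parameter sequences.} We bound the actual covering radii
$r_i$ of the sets $A_i$ by $r_{i+1}\le 2r_i+\delta$, starting from $r_0=0$. Here
$\delta$ is defined from the output, so the approximation ratio need not be
known in advance, and the bottom level needs no separate argument.
\end{enumerate}

The last step does not refer to the diameter. It therefore also gives the radius
and eccentricity bounds, for each of which~\cite{KRQV} repeats the induction with
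new parameters (see Section~\ref{sec:ecc}).

\paragraph{Related work.}
Our contribution is the shorter route, and its ingredients have earlier sources.
The multilevel scheme, its link to distance dominating sets, and the step of
walking along a shortest path and jumping to a nearby member of $A_i$ come
from~\cite{CGR}. We claim no priority for the doubling that this step produces.
It is the source of the powers of two in~\cite{CGR}, and it appears
in~\cite{KRQV} as an identity between consecutive parameters. Taking $A_{i+1}$ to
be a hitting set of short lists from $A_i$ is due to~\cite{RTZ}, and was applied
to the diameter in~\cite{KRQV}. The search with bounded lists is described by
Har-Peled~\cite{HP}, who regards it as probably folklore; Lenzen and
Peleg~\cite{LP} give a distributed counterpart. Selecting the vertex whose list
reaches farthest goes back to~\cite{ACIM}, and greedy covering to
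Johnson~\cite{J} and Lov\'asz~\cite{L}. We prove everything that we need from
these works.

\section{Preliminaries}

Let $G=(V,E)$ be a simple undirected graph with weights $w(u,v)\in[0,M]$. We
assume that $n\ge2$ and that $G$ is connected, since one search detects an
infinite diameter. Thus $n=O(m)$, and Dijkstra's algorithm with a binary heap
takes $O(m\log n)$ time.

We write $d(u,v)$ for distance and $\epsilon(u)=\max_v d(u,v)$ for eccentricity.
The diameter is $D=\max_u\epsilon(u)$ and the radius is $R=\min_u\epsilon(u)$.
The \emph{covering radius} of a nonempty set $A\subseteq V$ is
\[
r(A)=\max_{u\in V}\,\min_{a\in A}d(u,a).
\]
Throughout, $\lambda=1+\ln n$ and $K=2^{k-1}$.

Our one tool, proved in Section~\ref{sec:thin}, shrinks a set while keeping
control of its covering radius.

\begin{lemma}[Thinning]\label{lem:thin}
Given $A\subseteq V$ and an integer $1\le q<|A|$, a deterministic
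$O(mq\log n)$ time algorithm finds a vertex $v$, a set $N\subseteq A$ of size $q$,
and a nonempty set $A'\subseteq A$ of size at most $\lambda|A|/q$, such that
\[
r(A')\le d(v,a)\qquad\text{for every }a\in A\setminus N .
\]
\end{lemma}

\section{Deterministic Diameter Approximation via Doubling}\label{sec:diam}

We thin $V$ repeatedly until it is small. We then search from what remains, and
from the vertex $v$ and the set $N$ of every round.

\begin{algorithm}[ht]
\caption{Diameter Approximation by Thinning}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input:} A weighted undirected graph $G=(V,E)$ and an integer $k\ge2$.
\Statex \textbf{Output:} An estimate $\tilde D$ of the diameter.
\State $q\gets\lceil 2\lambda n^{1/k}\rceil$, \ $A_0\gets V$, \ $\ell\gets0$.
\While{$|A_\ell|>q$}
  \State $(v_\ell,N_\ell,A_{\ell+1})\gets$ the output $(v,N,A')$ of
         Lemma~\ref{lem:thin} on $A_\ell$ and $q$.
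  \State $\ell\gets\ell+1$.
\EndWhile
\State $S\gets A_\ell\cup\bigcup_{i<\ell}\bigl(N_i\cup\{v_i\}\bigr)$.
\State Run Dijkstra's algorithm from each $x\in S$.
\State \Return $\tilde D=\max_{x\in S}\epsilon(x)$.
\end{algorithmic}
\end{algorithm}

From now on $\ell$ is the total number of rounds of Algorithm~\ref{alg:main}, and
$r_i=r(A_i)$. Each round divides the size of the set by at least $2n^{1/k}$.
Hence $\ell\le\log_2 n$. Also $\ell\le k-1$, because $k-1$ rounds would leave at
most $n^{1/k}\le q$ vertices.

The analysis rests on the fact that $S$ cannot lie in a thin annulus far from the
annulus's center.

\begin{lemma}[Doubling]\label{lem:double}
Let $s\in V$, and suppose that $h\le d(s,x)\le H$ for all $x\in S$. Put
$\delta=H-h+M\ge0$. Then $h\le r_j\le(2^j-1)\delta$ for some $j\le\ell$. In
particular,
\begin{equation}\label{eq:annulus}
h\le (K-1)(H-h+M).
\end{equation}
\end{lemma}

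\begin{proof}
Since $A_\ell\subseteq S$, we have $r_\ell\ge h$. Let $j$ be the first index with
$r_j\ge h$. As $r_0=0$, it suffices to show that $r_{i+1}\le2r_i+\delta$ for every
$i<j$.

On a shortest path from $s$ to $v_i$, let $c$ be the last vertex with
$d(s,c)<h-r_i$. It exists because $r_i<h$, and it is not $v_i$ because
$v_i\in S$. The next vertex is at distance at least $h-r_i$ from $s$, so
$d(s,c)\ge h-r_i-M$.

Choose $a\in A_i$ with $d(c,a)\le r_i$. Then $d(s,a)<h$, so $a\notin S$, and in
particular $a\notin N_i$. By Lemma~\ref{lem:thin},
\[
r_{i+1}\le d(v_i,a)\le \bigl(d(s,v_i)-d(s,c)\bigr)+d(c,a)
\le H-(h-r_i-M)+r_i=2r_i+\delta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run Algorithm~\ref{alg:main}.

\smallskip\noindent\textbf{Correctness:}
The output is a distance in $G$, so $\tilde D\le D$. Let $d(s,t)=D$. Every
$x\in S$ is within distance $\tilde D$ of both $s$ and $t$, so
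$D-\tilde D\le d(s,x)\le\tilde D$. Now~\eqref{eq:annulus} gives
\[
D-\tilde D\le(K-1)(2\tilde D-D+M).
\]
This rearranges to $(2K-1)\tilde D\ge KD-(K-1)M$, which is the claimed bound.

\smallskip\noindent\textbf{Runtime:}
There are $\ell$ calls to Lemma~\ref{lem:thin} and $|S|\le(\ell+1)(q+1)$ runs of
Dijkstra's algorithm. The total time is
\[
O\bigl((\ell+1)\,mq\log n\bigr)=O\bigl(\min\{k,\log n\}\cdot mn^{1/k}\log^2n\bigr),
\]
which is $\tilde O(mn^{1/k})$ uniformly in $k$.
\end{proof}

\section{Deterministic Thinning}\label{sec:thin}

Think of the members of $A$ as spreading through the graph at unit speed, while
each vertex keeps and passes on only the first $q$ of them to arrive.

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Each vertex $u$ has a list $L(u)\subseteq A$, initially empty, which is
\emph{full} when it has $q$ members. A triple $(\tau,a,u)$ is an \emph{offer} of
$a$ to $u$ at time $\tau$.

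\smallskip\noindent\textbf{Algorithm:}
Put the offers $(0,a,a)$ for all $a\in A$ in a priority queue. While the queue is
nonempty, remove an offer $(\tau,a,u)$ of least time, breaking ties arbitrarily.
If $L(u)$ is full or already contains $a$, discard the offer. Otherwise add $a$ to
$L(u)$, and insert $(\tau+w(u,y),a,y)$ for each neighbor $y$ of $u$.

We show below that every list becomes full. Let $v$ be the last vertex whose list
does so, say at time $T$, and let $N=L(v)$. Build $A'$ greedily: while some list
is disjoint from $A'$, add a vertex that lies in the most such lists.

\smallskip\noindent\textbf{Correctness:}
Weights are nonnegative, so offers are processed in nondecreasing order of time.
``By time $\tau$'' means after all offers of time at most $\tau$ have been
processed.

\begin{claim}\label{clm:full}
For all $a\in A$ and $u\in V$, by time $d(a,u)$ the list $L(u)$ contains $a$ or is
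full.
\end{claim}

\begin{proof}
We use induction along a shortest path from $a$ to $u$. The offer $(0,a,a)$
handles the first vertex. Let $y$ follow $x$ on the path. Everything that $L(x)$
contains by time $d(a,x)$ is offered to $y$ by time $d(a,x)+w(x,y)=d(a,y)$. So by
then $y$ has been offered either $a$ or $q$ distinct vertices. In both cases
$L(y)$ contains $a$ or is full.
\end{proof}

A list that never became full would contain all of $A$ by the claim. This is
impossible because $|A|>q$, so $v$ and $T$ are well defined.

Every offer $(\tau,a,u)$ arises from a walk of length $\tau$ from $a$ to $u$, and
no list grows after time $T$. Thus each $u$ is within distance $T$ of all members
of $L(u)$. Since $A'$ meets every list, $r(A')\le T$. If $a\in A\setminus N$, then
$a$ never enters $L(v)$, so by the claim $L(v)$ is full by time $d(a,v)$. Hence
$r(A')\le T\le d(v,a)$.

It remains to bound $|A'|$. Each list contains a $q/|A|$ fraction of $A$, so by
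averaging each greedy step hits at least a $q/|A|$ fraction of the lists not yet
hit. After $p\ge1$ steps, fewer than $ne^{-pq/|A|}$ lists remain. Therefore
$|A'|\le\lceil(|A|/q)\ln n\rceil\le\lambda|A|/q$.

\smallskip\noindent\textbf{Runtime:}
Each vertex accepts at most $q$ offers, so there are at most $n+2mq$ offers in
all. Each costs $O(\log n)$ time when the lists are balanced search trees. For the
greedy steps, record for each $a\in A$ the lists that contain it, and keep the
number of those not yet hit in a heap. Each of the $nq$ list entries causes one
decrement. The total time is $O(mq\log n)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Our implementation has larger logarithmic factors than that of~\cite{KRQV}, but
our analysis also applies with their subroutines. Contract zero-weight edges. Let
$L(u)$ be the $q$ members of $A$ nearest to $u$, which
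\cite[Theorem~2]{RTZ} computes for all $u$ in $O((m+n\log n)q)$ time, and let $v$
maximize $\max_{a\in L(v)}d(v,a)$. With $T$ equal to this maximum,
$r(A')\le T\le d(v,a)$ still holds for all $a\in A\setminus L(v)$. Use buckets in
the greedy steps and Fibonacci heaps in Dijkstra's algorithm, and set
$q=\lceil n^{1/k}\lambda^{1-1/k}\rceil$. Then $n(\lambda/q)^{k-1}\le q$, so again
$\ell\le k-1$. For fixed $k$ the time is
$O((m+n\log n)\,n^{1/k}\log^{1-1/k}n)$, as in~\cite{KRQV}.
Theorem~\ref{thm:main} does not depend on this remark.
\end{remark}

\section{Deterministic Radius and Eccentricity Approximation}\label{sec:ecc}

The same set $S$ serves for the radius and the eccentricities. We only have to
choose $s$, $h$ and $H$ in Lemma~\ref{lem:double} differently.

\begin{theorem}[Theorem 6.1 of \cite{KRQV}]
In the setting and the time bound of Theorem~\ref{thm:main}, and with $K=2^{k-1}$,
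one can deterministically find values $\tilde R$ and $\tilde\epsilon_s$, for all
$s\in V$, such that
\[
R\le\tilde R\le\frac{(2K-1)R+(K-1)M}{K},
\qquad
\frac{(K+1)\epsilon(s)-2(K-1)M}{3K-1}\le\tilde\epsilon_s\le\epsilon(s).
\]
\end{theorem}

\begin{proof}
After running Algorithm~\ref{alg:main}, spend $O(n|S|)$ further time to compute
\[
\tilde R=\min_{x\in S}\epsilon(x),\qquad
\tilde\epsilon_s=\max_{x\in S}\,\max\{d(s,x),\ \epsilon(x)-d(s,x)\}.
\]
Clearly $\tilde R\ge R$. The triangle inequality gives
$|\epsilon(x)-\epsilon(s)|\le d(s,x)$, so $\tilde\epsilon_s\le\epsilon(s)$.

\smallskip\noindent\textbf{Radius:}
Let $\epsilon(s)=R$. Every $x\in S$ satisfies $\tilde R-R\le d(s,x)\le R$.
By~\eqref{eq:annulus}, $\tilde R-R\le(K-1)(2R-\tilde R+M)$, which rearranges to
the claimed bound.

\smallskip\noindent\textbf{Eccentricities:}
Fix any $s$, and put $H=\tilde\epsilon_s$ and
$h=(\epsilon(s)-\tilde\epsilon_s)/2$. For $x\in S$ we have
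$\tilde\epsilon_s\ge\epsilon(x)-d(s,x)\ge\epsilon(s)-2d(s,x)$, so
$h\le d(s,x)\le H$. Take $j$ and $\delta$ from Lemma~\ref{lem:double}.

If $j<\ell$, then $2h\le(2^{j+1}-2)\delta\le(K-1)\delta$. If $j=\ell$, let $t$ be
a vertex farthest from $s$. Every $x\in A_\ell$ has
$d(t,x)\ge\epsilon(s)-H=2h$, so $2h\le r_\ell\le(K-1)\delta$. In both cases
$(K+1)h\le(K-1)(H+M)$, and substituting the values of $h$ and $H$ gives the
claimed bound.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ACIM}
D.~Aingworth, C.~Chekuri, P.~Indyk, and R.~Motwani.
Fast estimation of diameter and shortest paths (without matrix multiplication).
\emph{SIAM J. Comput.}, 28(4), 1999.

\bibitem{CGR}
M.~Cairo, R.~Grossi, and R.~Rizzi.
New bounds for approximating extremal distances in undirected graphs.
In \emph{Proc. SODA}, pages 363--376, 2016.

\bibitem{HP}
S.~Har-Peled.
Computing the $k$ nearest-neighbors for all vertices via Dijkstra.
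arXiv:1607.07818, 2016.

\bibitem{J}
D.~S. Johnson.
Approximation algorithms for combinatorial problems.
\emph{J. Comput. Syst. Sci.}, 9(3), 1974.

\bibitem{KRQV}
Y.~Kirkpatrick, L.~Roditty, R.~Qi, and V.~Vassilevska Williams.
New diameter approximations via distance oracle techniques.
In \emph{Proc. ICALP}, LIPIcs 374, article 127, 2026. arXiv:2604.27142.

\bibitem{LP}
C.~Lenzen and D.~Peleg.
Efficient distributed source detection with limited bandwidth.
In \emph{Proc. PODC}, pages 375--382, 2013.

\bibitem{L}
L.~Lov\'asz.
On the ratio of optimal integral and fractional covers.
\emph{Discrete Math.}, 13(4), 1975.

\bibitem{RTZ}
L.~Roditty, M.~Thorup, and U.~Zwick.
Deterministic constructions of approximate distance oracles and spanners.
In \emph{Proc. ICALP}, 2005.

\bibitem{RV}
L.~Roditty and V.~Vassilevska Williams.
Fast approximation algorithms for the diameter and radius of sparse graphs.
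In \emph{Proc. STOC}, 2013.

\bibitem{TZ}
M.~Thorup and U.~Zwick.
Approximate distance oracles.
\emph{J. ACM}, 52(1), 2005.

\end{thebibliography}
\end{document}
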